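\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\l{\lambda}
\def\t{\tau}
\def\w{\omega}
\def\Fp{\mathbb{F}_p}
\def\CC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cZ{\mathcal{Z}}
\def\act{\triangleright}
\def\Hom{\mathrm{Hom}}
\def\Rep{\mathrm{Rep}}
\def\Tr{\mathrm{Tr}}

\begin{document}

\title{Drinfeld doubles with equal modular data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the untwisted Drinfeld double of a finite group is not
determined by its modular data. For every odd prime $p$ there are
$p^{n^3/128-O(n^2)}$ groups of order $p^n$ whose doubles have the same
$S$ and $T$ matrices and pairwise inequivalent braided categories of
modules. The order of growth $n^3$ is best possible. The basic examples
are prime and are not Galois twists of one another, which gives a
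negative answer to a question of Mignard and Schauenburg. We also prove
that modular data do not detect whether a modular category is the
category of modules over a Hopf algebra.
\end{abstract}
\maketitle

\section*{Introduction}

A finite group $G$ and a cocycle $\w\in Z^3(G,\CC^*)$ give rise to a
modular category $\cZ(G,\w)$, the category of modules over the twisted
Drinfeld double [DPR]. It describes gauge theory with gauge group $G$
and the sectors of holomorphic orbifolds. Its most familiar invariant
is its modular data, the pair of matrices $(S,T)$. In the untwisted
case we write $\cZ(G)$, and $S$ is then Lusztig's non--Abelian Fourier
matrix.

Coste, Gannon and Ruelle [CGR] asked whether different groups have
different modular data. They need not, since non--isomorphic groups can
have equivalent categories $\cZ(G)$ [N]. This leaves the question of
whether the modular data determine the category $\cZ(G)$.

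For twisted doubles the answer is negative. Mignard and Schauenburg
[MS] found $(p-1)/2$ inequivalent twists of a non--Abelian group of
order $pq$ with equal modular data. Their examples were studied through
the Whitehead link matrix $W$ in [BDGRTW] and explained by zesting in
[DKP]. Recently Luo and Tian [LT] have given inequivalent modular
categories with identical $S$, $T$ and $W$. The mechanism of [MS] is
Galois conjugation of the cocycle. It has no effect on an untwisted
double, and it produces fewer than $|G|$ categories, even when it is
applied separately to the factors of a product. The paper [MS] ends by
asking whether there is any other mechanism. Are two prime modular
categories over the cyclotomic numbers with the same modular data
Galois twists of each other? Does this hold for twisted doubles of
indecomposable groups?

We show that all of these questions have a negative answer, already for
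untwisted doubles, and we determine how large the failure can be. Let
$p$ be an odd prime. Let $I_p(n)$ be the largest number of inequivalent
modular categories which share the modular data of some $\cZ(G,\w)$
with $|G|=p^n$. We prove that
$$
\tfrac1{128}\,n^3-O(n^2)\;\le\;\log_p I_p(n)\;\le\;\tfrac13\,n^3+O(n^2),
$$
and that untwisted doubles of groups of exponent $p$ and class two
suffice for the lower bound. Thus the ambiguity left by $(S,T)$ is not
bounded by any polynomial in the dimension. Up to the constant in the
exponent it is as large as the total number of twisted doubles of that
dimension. We do not determine the constant, and we do not treat $p=2$.

Our second result concerns the cocycle. For $p\equiv2 \bmod 3$ we find
$G$ and $\w$ such that $\cZ(G,\w)$ has the modular data of $\cZ(G)$ but
admits no fiber functor. So $S$ and $T$ cannot tell whether a modular
category comes from a Hopf algebra, nor whether a finite gauge theory
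is equivalent to an untwisted one.

The groups are obtained by twisting one central extension with
2--cocycles that vanish on commuting pairs. In the language of discrete
torsion [V], such cocycles produce no phases in genus one. They go back
to Bogomolov [B], and Davydov [Da] used them to obtain autoequivalences
of a fixed $\cZ(G)$ which move no simple object. We use them to change
the group. By itself this would change the character table. We prevent
that by letting the cocycles take their values in the center of a
Heisenberg group, where conjugation absorbs them.

There are four sections. In the first we express $S$ and $T$ through
functions on commuting pairs.

In the second we construct the groups and the 3--cocycles, and prove
that they all yield the same modular data and prime categories.

The third section counts the equivalence classes among the untwisted
doubles and proves the upper bound for $I_p(n)$.

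In the fourth section we show that for $p\equiv 2\bmod 3$ almost none
of the twisted doubles has a fiber functor.

\section{Modular data of twisted doubles}

All groups are finite and the ground field is $\CC$. Equivalences of
modular categories are braided tensor equivalences. We write $C(a)$ for
the centralizer of a group element $a$.

\subsection{The category $\cZ(G,\w)$}
\label{yd}
We recall the standard description, see [DPR,CGR,GM]. Let $\w$ be a
normalized 3--cocycle on $G$ and put
\begin{equation}
\label{theta}
\theta_g(x,y)=
\frac{\w(x,y,g)\,\w(xyg(xy)^{-1},x,y)}{\w(x,ygy^{-1},y)}.
\end{equation}
An object of $\cZ(G,\w)$ is a finite dimensional graded vector space
$M=\bigoplus_{g\in G}M_g$ with linear maps
$x\act-:M_g\to M_{xgx^{-1}}$, such that the unit acts as the identity
and
$$
x\act(y\act\mu)=\theta_g(x,y)\,(xy)\act\mu\qquad(\mu\in M_g).
$$
The tensor product is the usual one on the underlying graded spaces.
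The braiding is
$$
c_{M,N}(\mu\otimes\nu)=(g\act\nu)\otimes\mu\qquad(\mu\in M_g).
$$
A simple object is supported on the conjugacy class of one element $a$.
The assignment $M\mapsto M_a$ is a bijection from the simple objects
supported on this class to the irreducible $\theta_a$--projective
representations of $C(a)$.

We use the canonical spherical structure, for which the dimension of an
object is that of the underlying vector space. Decomposing into simple
objects, one sees that the categorical trace of an endomorphism is then
its ordinary trace.

\subsubsection{Definition}
The {\em modular data} consist of the numbers
$$
S_{M,N}=\Tr(c_{N,M}\,c_{M,N}),\qquad T_M=\Tr(c_{M,M})/\dim M
$$
for simple $M$ and $N$. Two categories have {\em the same modular data}
if there is a bijection of their simple objects which preserves the
unit and these numbers.

The {\em character} of $M$ is the function
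$\Theta_M(g,h)=\Tr(h\act-\,|\,M_g)$ on pairs of commuting elements.

\subsubsection{Lemma}
\label{st}
For simple objects $M$ and $N$ we have
\begin{equation}
\label{sformula}
S_{M,N}=\sum_{gh=hg}\Theta_M(g,h)\,\Theta_N(h,g),\qquad
T_M=\frac{\sum_g\Theta_M(g,g)}{\sum_g\Theta_M(g,1)}.
\end{equation}

{\bf Proof.} For $\mu\in M_g$ and $\nu\in N_h$ the double braiding
sends $\mu\otimes\nu$ to $(ghg^{-1}\act\mu)\otimes(g\act\nu)$. Hence
$M_g\otimes N_h$ contributes to the trace only if $g$ and $h$ commute,
and then it contributes $\Theta_M(g,h)\Theta_N(h,g)$. Likewise only the
summands $M_g\otimes M_g$ contribute to the trace of $c_{M,M}$, and
each gives $\Theta_M(g,g)$. \qed

\section{A family with constant modular data}

We fix an odd prime $p$ and an integer $m\ge3$. Let $F$ be the field
with $p^m$ elements and let $\zeta=e^{2\pi i/p}$. Linearity, linear
dependence and dimension of subspaces of powers of $F$ always refer to
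$\Fp$.

\subsection{The groups $G_\d$}
Let $V=F\times F$ and $Z=F\times F$, and let $V_0=0\times F\subset V$.
Put $\g(u,u')=u\,u'^p-u^pu'$.

\subsubsection{Definition}
For an alternating bilinear map $\d:F\times F\to F$ define an
alternating bilinear map $\b_\d:V\times V\to Z$ by
\begin{equation}
\b_\d\big((u,w),(u',w')\big)=
\big(uw'-u'w+\d(u,u'),\ \g(u,u')\big).
\end{equation}
The group $G_\d$ is the set $V\times Z$ with the multiplication
$$
(v,z)(v',z')=\big(v+v',\ z+z'+\tfrac12\b_\d(v,v')\big).
$$

It has order $p^{4m}$ and exponent $p$, and its commutator map is
$\b_\d$. Conjugation by an element with first component $t$ is
\begin{equation}
\label{conj}
(v,z)\mapsto\big(v,\ z+\b_\d(t,v)\big).
\end{equation}
All $G_\d$ have the same underlying set. It therefore makes sense to
say that a subset of $G_\d$, or a function on it, is independent of
$\d$.

\subsubsection{Lemma}
\label{commute}
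\begin{itemize}
\item[a)] $\b_\d(v,v')=0$ if and only if $v$ and $v'$ are linearly
dependent or both lie in $V_0$.
\item[b)] The subspace $J(v)=\b_\d(V,v)$ of $Z$ is independent of $\d$.
\item[c)] $Z$ is both the center and the commutator subgroup of $G_\d$.
\item[d)] The conjugacy classes of $G_\d$, the set of commuting pairs,
and its partition into orbits under simultaneous conjugation are
independent of $\d$.
\end{itemize}

{\bf Proof.} Write $v=(u,w)$ and $v'=(u',w')$.

a) The condition is clearly sufficient. Conversely, let
$\b_\d(v,v')=0$ with, say, $u\ne0$. From $\g(u,u')=0$ we get
$(u'/u)^p=u'/u$, so $u'=cu$ with $c\in\Fp$. Then $\d(u,u')=0$, and the
first coordinate gives $w'=cw$.

b) If $u=0$, then $\d$ does not enter $\b_\d(t,v)$. If $u\ne0$, then
$\b_\d(V_0,v)=F\times0$, so that $J(v)=F\times\g(F,u)$.

c) The statement about the center follows from a). Let
$H=\{x^p-x: x\in F\}$, which is the kernel of the trace $F\to\Fp$. For
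$u\neq0$ we have $\g(u,ux)=u^{p+1}(x^p-x)$, so
$J(v)=F\times u^{p+1}H$. Since $m\ge3$ there is a $u\neq 0$ with
$u^{p^2-1}\ne1$, that is, with $u^{p+1}\notin\Fp$. The trace form is
non--degenerate, so the hyperplanes $H$ and $u^{p+1}H$ are different.
Hence the spaces $J(v)$ span $Z$.

d) The class of $(v,z)$ is $\{v\}\times(z+J(v))$, and commuting pairs
are described by a). By (\ref{conj}) the orbit of a pair lying over
$(v,v')$ is a coset of
$$
\{(\b_\d(t,v),\b_\d(t,v')):t\in V\}\subset Z\times Z.
$$
If $v,v'\in V_0$, then $\d$ does not enter this subspace. Otherwise
$v=cv_1$ and $v'=c'v_1$ with $c,c'\in\Fp$, and the subspace is
$\{(cy,c'y):y\in J(v_1)\}$. \qed

\subsubsection{Lemma}
\label{chars}
For each $a\in V\times Z$, the subset $C(a)$ of $G_\d$ and the set of
irreducible characters of $C(a)$ are independent of $\d$.

{\bf Proof.} Let $a=(v,z)$. If $v\ne0$, then $C(a)$ is $V_0\times Z$ or
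$\Fp v\times Z$ by \ref{commute} a). On these subsets the
multiplication is vector addition for every $\d$.

If $v=0$, then $C(a)=G_\d$. For $\l\in\Hom(Z,\Fp)$ put
$$
R_\l=\{t\in V:\l(J(t))=0\}.
$$
This is the radical of $\l\circ\b_\d$, and it is independent of $\d$.
Consider an irreducible representation in which $Z$ acts through
$\zeta^\l$. The subgroup $R_\l\times Z$ acts by scalars, hence through
a linear character $(t,y)\mapsto\zeta^{\xi(t)+\l(y)}$ with
$\xi\in\Hom(R_\l,\Fp)$. If $t\notin R_\l$, then $(t,y)$ is conjugate to
some $(t,y+y')$ with $\l(y')\ne0$, so its trace is zero. Since an
irreducible character has norm one, the character is
\begin{equation}
\label{irr}
\chi_{\l,\xi}(t,y)=
\begin{cases}
|V:R_\l|^{1/2}\,\zeta^{\xi(t)+\l(y)}&\text{if } t\in R_\l,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Every pair $(\l,\xi)$ occurs, by Frobenius reciprocity. The list
(\ref{irr}) does not involve $\d$. \qed

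\subsection{The categories $\cC(\d,\t)$}
For $g=((u,w),z)$ we write $\bar g=u$. The map $g\mapsto\bar g$ is a
homomorphism from $G_\d$ onto the additive group of $F$.

\subsubsection{Definition}
For an alternating trilinear form $\t:F^3\to\Fp$ put
$$
\w_\t(g,h,k)=\zeta^{\t(\bar g,\bar h,\bar k)},\qquad
\cC(\d,\t)=\cZ(G_\d,\w_\t).
$$
The function $\w_\t$ is multiplicative in each argument, so it is a
normalized 3--cocycle. Note that $\cC(\d,0)=\cZ(G_\d)$.

\subsubsection{Theorem}
\label{same}
All the categories $\cC(\d,\t)$ have the same modular data.

{\bf Proof.} Formula (\ref{theta}) gives
$\theta_g(x,y)=\zeta^{3\t(\bar g,\bar x,\bar y)}$. If $h$ commutes with
$a$, then $\bar a$ and $\bar h$ are linearly dependent by
\ref{commute} a). Therefore
\begin{equation}
\label{nophase}
\theta_a(x,y)=1\quad\text{whenever $x$ or $y$ is conjugate to an
element of $C(a)$.}
\end{equation}
In particular $\theta_a$ is identically $1$ on $C(a)$. So the simple
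objects are labeled by pairs $(a,\chi)$, where $a$ runs through
representatives of the conjugacy classes and $\chi$ is an ordinary
irreducible character of $C(a)$. By \ref{commute} d) and \ref{chars} we
can use one set of labels for all $\d$ and $\t$.

Let $M$ have the label $(a,\chi)$. For $h\in C(a)$, $x\in G_\d$ and
$\mu\in M_a$, equation (\ref{nophase}) yields
$$
(xhx^{-1})\act(x\act\mu)=(xh)\act\mu=x\act(h\act\mu).
$$
Hence $\Theta_M$ takes the value $\chi(h)$ on the orbit of $(a,h)$. It
vanishes on the pairs whose first entry is not conjugate to $a$. By
\ref{commute} d) the function $\Theta_M$ is thus independent of $\d$
and $\t$, and the theorem follows from \ref{st}. \qed

\subsubsection{Proposition}
\label{prime}
Each $\cC(\d,\t)$ is prime, that is, its only modular subcategories are
itself and the trivial one. Each $G_\d$ is directly indecomposable.

{\bf Proof.} Let $\cA$ be a modular subcategory and let $\cB$ be its
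centralizer. By M\"uger's theorem [Mu], $\cB$ is modular and
$\cC(\d,\t)\simeq\cA\boxtimes\cB$.

The support of a simple object $M$ lies over a single vector
$v(M)\in V$, and this degree is additive under tensor products. The
degrees of the simple objects of $\cA$ and of $\cB$ therefore form
subspaces $V_\cA$ and $V_\cB$ with $V_\cA+V_\cB=V$. For simple
$M\in\cA$ and $N\in\cB$ we have
\begin{equation}
\label{nonzero}
S_{M,N}=\dim M\dim N\ne0 .
\end{equation}
By (\ref{sformula}) this forces $\b_\d(V_\cA,V_\cB)=0$.

Exchanging $\cA$ and $\cB$ if necessary, we may assume that $V_\cA$
contains a vector $v\notin V_0$. Then $V_\cB\subset\Fp v$ by
\ref{commute} a). If $V_\cB$ were non--zero, it would contain $v$, and
we would also get $V_\cA\subset\Fp v$. This is impossible, so
$V_\cB=0$ and $V_\cA=V$.

A simple object $N$ of $\cB$ thus has a label $(z,\chi_{\l,\xi})$ with
$z\in Z$. By (\ref{sformula}), (\ref{irr}) and (\ref{nonzero}) we have
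$v(M)\in R_\l$ for all simple $M\in\cA$. Hence $R_\l=V$, and $\l=0$ by
\ref{commute} c). So all objects of $\cB$ are supported on $Z$, and $Z$
acts trivially on them. The braiding of $\cB$ is then the flip, and a
symmetric modular category is trivial.

Finally, a decomposition $G_\d=G_1\times G_2$ would give
$\cZ(G_\d)\simeq\cZ(G_1)\boxtimes\cZ(G_2)$. \qed

\section{The number of categories with given modular data}

\subsection{The lower bound}
A subcategory of a modular category of dimension $N^2$ is called
{\em Lagrangian} if it is equivalent, as a ribbon category, to
$\Rep(H)$ for a group $H$ of order $N$. We need two known results.

\subsubsection{Facts}
\label{facts}
\begin{itemize}
\item[1)] The symmetric tensor category $\Rep(H)$ determines the group
$H$ up to isomorphism [De].
\item[2)] The Lagrangian subcategories of $\cZ(G)$ are in bijection
with the pairs consisting of a normal Abelian subgroup of $G$ and a
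$G$--invariant alternating bi--character on it [NN].
\end{itemize}

\subsubsection{Lemma}
\label{morita}
Let $G$ have order $p^n$ and exponent $p$. Up to isomorphism there are
at most $p^{2n^2}$ groups $H$ with $\cZ(H)\simeq\cZ(G)$.

{\bf Proof.} An equivalence preserves the canonical spherical
structures, so it carries $\Rep(H)\subset\cZ(H)$ to a Lagrangian
subcategory of $\cZ(G)$. This subcategory determines $H$ by
\ref{facts} 1). Every subgroup of $G$ is generated by $n$ elements, so
there are at most $p^{n^2}$ subgroups. An Abelian one is elementary of
rank at most $n$ and carries at most $p^{n^2}$ bi--characters. Now
apply \ref{facts} 2). \qed

\subsubsection{Lemma}
\label{iso}
The groups $G_\d$ fall into at least $p^{m^2(m-1)/2-8m^2}$ isomorphism
classes.

{\bf Proof.} There are $p^{m^2(m-1)/2}$ maps $\d$. By \ref{commute} c)
an isomorphism $G_\d\to G_{\d'}$ induces $A\in GL(V)$ and $B\in GL(Z)$
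with $\b_{\d'}(Av,Av')=B\b_\d(v,v')$. So $\d'$ is determined by $\d$,
$A$ and $B$. There are at most $p^{8m^2}$ pairs $(A,B)$. \qed

\subsubsection{Theorem}
\label{main}
Let $p$ be an odd prime and $m\ge82$. Among the groups $G_\d$ of order
$p^{4m}$ there are at least
$$
p^{m^2(m-81)/2}
$$
whose untwisted doubles $\cZ(G_\d)$ are pairwise inequivalent. These
categories are prime, are defined over $\mathbb{Q}(\zeta)$, and have
the same modular data. None of them is equivalent to a Galois twist of
another.

{\bf Proof.} By \ref{iso} and by \ref{morita} with $n=4m$, the number
of equivalence classes is at least $p^{m^2(m-1)/2-8m^2-32m^2}$, which
is the stated number. The modular data agree by \ref{same}, and the
categories are prime by \ref{prime}.

The Drinfeld double of $G_\d$, with its $R$--matrix and ribbon element,
is defined over $\mathbb{Q}$. Its simple modules can be realized over
$\mathbb{Q}(\zeta)$, because all centralizers have exponent $p$.
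Applying a field automorphism to the matrix entries of modules is
therefore a semi--linear ribbon autoequivalence of $\cZ(G_\d)$. So each
Galois twist of $\cZ(G_\d)$ is equivalent to $\cZ(G_\d)$ itself, and
the last claim follows. \qed

\medskip
Since the $G_\d$ are indecomposable, this answers both parts of the
question of [MS] in the negative.

\subsubsection{Remark}
The matrix $W$ of [BDGRTW] does not separate these categories either.
The invariant which $\cZ(G)$ assigns to a zero--framed link with colors
$M_i$, meridians $x_i$ and longitudes $l_i$ is
$\sum_\rho\prod_i\Theta_{M_i}(\rho(x_i),\rho(l_i))$. Here $\rho$ runs
over the homomorphisms from the link group to $G$. For the Whitehead
link, the largest quotient of class two of the link group is free of
class two on the meridians, and both longitudes are trivial in it [Mi].
For $G=G_\d$ the sum is therefore $\dim M_1\dim M_2$. Other framings
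only contribute entries of $T$.

\subsection{The order of growth}

\subsubsection{Definition}
Let $I_p(n)$ be the maximum, over all $(G,\w)$ with $|G|=p^n$, of the
number of equivalence classes of modular categories having the modular
data of $\cZ(G,\w)$.

\subsubsection{Lemma}
\label{cohom}
If $|G|=p^n$ and $j\ge1$, then
$\log_p|H^j(G,\CC^*)|\le\binom{n+j-1}{j}$.

{\bf Proof.} This is clear for $n=0$. Otherwise take a normal subgroup
$N$ of index $p$ and consider the Lyndon--Hochschild--Serre spectral
sequence. The term $E_2^{j,0}$ has order at most $p$. For $k\geq1$ the
term $E_2^{j-k,k}$ is a subquotient of $H^k(N,\CC^*)$, since $G/N$ is
cyclic. By induction the logarithm in question is at most
$1+\sum_{k=1}^j\binom{n+k-2}{k}=\binom{n+j-1}{j}$. \qed

\subsubsection{Theorem}
Let $p$ be an odd prime, $n\ge12$ and $m=\lfloor n/4\rfloor$. Then
$$
\frac{m^2(m-1)}2-8m^2-2n^2\;\le\;\log_pI_p(n)\;\le\;
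\frac{n(n+1)(2n+1)}6 .
$$
The lower bound holds even if only untwisted doubles are counted.

{\bf Proof.} Consider the groups $G_\d\times(\mathbb{Z}/p)^{n-4m}$.
Their doubles have the same modular data by \ref{same}. By the
Krull--Remak--Schmidt theorem two of them are isomorphic only if the
factors $G_\d$ are. The lower bound now follows from \ref{iso} and
\ref{morita}.

For the upper bound we use the following theorem of [DGNO]. A modular
category of Frobenius--Perron dimension $p^{2n}$, whose simple objects
have integral dimensions and whose multiplicative central charge is
$1$, is equivalent to $\cZ(H,\eta)$ for some group $H$ of order $p^n$
and some $\eta$. These hypotheses hold for $\cZ(G,\w)$ and can be read
off from the modular data. So $I_p(n)$ is at most the number of pairs
$(H,[\eta])$. There are at most $p^{(n^3-n)/6}$ groups of order $p^n$
[BNV]. By \ref{cohom} each has at most $p^{n(n+1)(n+2)/6}$ classes
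$[\eta]$. Adding the exponents gives the claim. \qed

\section{Fiber functors}

A fusion category is the category of modules over a Hopf algebra
exactly when it has a fiber functor, that is, a tensor functor to
vector spaces. Every $\cZ(G)$ has one. For twisted doubles we use
Ostrik's classification of module categories.

\subsection{Fact}
\label{ostrik}
(See [O].) Let $\Delta\subset G\times G$ be the diagonal and let
$\tilde\w=\mathrm{pr}_1^*\w/\mathrm{pr}_2^*\w$. If $\cZ(G,\w)$ has a
fiber functor, then there is a subgroup $L\subset G\times G$ such that
$\Delta L=G\times G$ and the class of $\tilde\w|_L$ in $H^3(L,\CC^*)$
is trivial. Conversely, such a subgroup with $L\cap\Delta=1$ yields a
fiber functor.

\subsection{Twists without a fiber functor}
We identify alternating trilinear forms on an $\Fp$--vector space $E$
with elements of $\Lambda^3E^\vee$, where $E^\vee=\Hom(E,\Fp)$. Put
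$k=\lfloor m/3\rfloor$.

\subsubsection{Lemma}
\label{rank}
Assume that $p\equiv2\bmod3$. Let $P,Q:E\to F$ be linear maps such that
$P-Q$ is surjective. Then the map
$$
\Phi:\Lambda^3F^\vee\to\Lambda^3E^\vee,\qquad \t\mapsto P^*\t-Q^*\t
$$
has rank at least $\binom k3$.

{\bf Proof.} Let $P',Q':F^\vee\to E^\vee$ be the transposes, so that
$\Phi=\Lambda^3P'-\Lambda^3Q'$. The map $\iota=P'-Q'$ is injective. For
$(s:t)\in\mathbb{P}^1(\Fp)$ let $K_{s:t}=\ker(sP'-tQ')$.

Suppose first that some $K=K_{s:t}$ has dimension at least $k$. Then
$s\ne t$, and we can normalize so that $t-s=1$. On $K$ we have
$P'=t\iota$ and $Q'=s\iota$. Hence $\Phi=(t^3-s^3)\Lambda^3\iota$ on
$\Lambda^3K$. Cubing is injective on $\Fp$, so $\Phi$ is injective on
$\Lambda^3K$.

Suppose now that all $K_{s:t}$ have dimension at most $k-1$. We choose
$e_1,\dots,e_k\in F^\vee$ such that the $2k$ vectors $P'e_i,Q'e_i$ are
linearly independent. Assume that $e_1,\dots,e_j$ have been chosen,
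with $j\le k-1$, and let $Y$ be the span of their $2j$ images. A vector
$e$ is unsuitable as $e_{j+1}$ only if $(sP'-tQ')e\in Y$ for some
$(s:t)$. For fixed $(s:t)$ this condition defines a subspace of
dimension at most $k-1+2j\le m-3$. Since $(p+1)p^{m-3}<p^m$, a suitable
vector exists. The vectors $\Phi(e_a\wedge e_b\wedge e_c)$ with $a<b<c$
are then linearly independent. \qed

\subsubsection{Theorem}
Let $p\equiv2\bmod3$ be an odd prime and fix any $\d$. The proportion
of those $\t\in\Lambda^3F^\vee$ for which $\cC(\d,\t)$ has a fiber
functor is at most
$$
p^{\,88m^2-\binom{\lfloor m/3\rfloor}{3}},
$$
which tends to zero as $m\to\infty$. In particular, for large $m$ there
are twisted doubles of $G_\d$ which have the modular data of
$\cZ(G_\d)$ and are not tensor equivalent to the category of modules
over any Hopf algebra.

{\bf Proof.} Write $G=G_\d$. Fix a subgroup $L\subset G\times G$ with
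$\Delta L=G\times G$. We bound from below the image of the homomorphism
$$
\Psi_L:\Lambda^3F^\vee\to H^3(L,\CC^*),\qquad
\t\mapsto[\tilde\w_\t|_L].
$$
Let $N=L\cap(Z\times Z)$ and $E=L/N\subset V\times V$. Both groups are
elementary Abelian of rank at most $4m$, and $N$ is central in $L$. The
maps $(g,h)\mapsto\bar g$ and $(g,h)\mapsto\bar h$ induce linear maps
$P,Q:E\to F$. The homomorphism $(g,h)\mapsto\bar g-\bar h$ is
surjective on $G\times G$ and vanishes on $\Delta$, so $P-Q$ is
surjective. Now $\Psi_L$ is the composite
$$
\Lambda^3F^\vee\stackrel{\Phi}{\longrightarrow}\Lambda^3E^\vee
\longrightarrow H^3(E,\CC^*)
\stackrel{\mathrm{inf}}{\longrightarrow}H^3(L,\CC^*),
$$
where the middle map is $\sigma\mapsto[\zeta^\sigma]$.

The middle map is injective. Indeed, the value of $\zeta^\sigma$ on the
3--cycle
$\sum_{\pi\in S_3}\mathrm{sgn}(\pi)[x_{\pi(1)}|x_{\pi(2)}|x_{\pi(3)}]$
is $\zeta^{6\sigma(x_1,x_2,x_3)}$, and $p\ge5$.

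In the Lyndon--Hochschild--Serre spectral sequence of $N\subset L$, the
only differentials which reach position $(3,0)$ start at $(1,1)$ and
$(0,2)$. The kernel of the inflation map therefore has order at most
$$
|\Hom(E,\Hom(N,\CC^*))|\cdot|H^2(N,\CC^*)|\le p^{16m^2}\cdot p^{8m^2}.
$$
By \ref{rank} the image of $\Psi_L$ has order at least
$p^{\binom k3-24m^2}$. So the proportion of $\t$ with $\Psi_L(\t)$
trivial is at most $p^{24m^2-\binom k3}$.

The group $G\times G$ has order $p^{8m}$ and hence at most $p^{64m^2}$
subgroups. Summing over $L$ and using \ref{ostrik} gives the bound. The
last assertion follows from \ref{same}. \qed

\subsubsection{Remark}
The congruence condition cannot be removed: for $p\equiv1\bmod3$ every
$\cC(\d,\t)$ has a fiber functor. To see this, choose $s\ne t$ in
$\Fp^*$ with $s^3=t^3$. Then also $s^2\ne t^2$. For $c\in\Fp^*$ the map
$\phi_c(v,z)=(cv,c^2z)$ is an automorphism of $G_\d$. The subgroup
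$L=\{(\phi_t(g),\phi_s(g)):g\in G_\d\}$ has order $|G_\d|$ and meets
$\Delta$ trivially, so $\Delta L=G_\d\times G_\d$. The restriction of
$\tilde\w_\t$ to $L$ is $\zeta^{(t^3-s^3)\t}=1$, and \ref{ostrik}
applies.

\end{document}
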